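\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[GKM manifolds with $4$ fixed points]{A short proof of the classification of six-dimensional GKM graphs with four fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Kuroki, Masuda and Sato proved that the GKM graph of a $6$-dimensional GKM manifold with $4$ fixed points has one of six types, and that all of these graphs are realized. We give a short proof of both statements. The classification needs only the axioms of a GKM graph and linear algebra in the plane. The graphs are realized by the following explicit manifolds.
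\begin{enumerate}
\item[(P1)] $\C P^3$
\item[(P2)] $\C P^3$, with its complex structure modified near a hyperplane
\item[(P3)] $\C P^3$, with its complex structure reversed on the twistor lines
\item[(Q1)] the quadric $Q_3$
\item[(Q2)] $Q_3$, with its complex structure modified near a hyperplane section
\item[(S)] $S^2\times S^4$, glued from two copies of $\mathcal O(-1-k)\oplus\mathcal O(-1+k)$
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

For a class of torus actions singled out by Goresky, Kottwitz and MacPherson \cite{GKM}, the fixed points and the invariant $2$-spheres form a labeled graph that determines the equivariant cohomology. We work in the almost complex setting of \cite{GZ,JKMS}. Thus a \textbf{GKM manifold} is a closed connected manifold $M$ with an action of a compact torus $T$ and an invariant almost complex structure such that
\begin{enumerate}
\item there are finitely many fixed points,
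\item any two weights at a fixed point are linearly independent, and
\item $H^{\mathrm{odd}}(M)=0$.
\end{enumerate}

Circle actions on $6$-manifolds with $4$ fixed points were investigated by Ahara \cite{A} and, in the Hamiltonian case, by Tolman \cite{To}; see \cite{Mo} for Hamiltonian GKM manifolds with small Betti numbers. Jang \cite{J} determined the possible weights of all almost complex circle actions of this kind, and Konstantis and Lindsay \cite{KL} realized one of his cases by surgery. Building on \cite{J}, Jang, Kuroki, Masuda and Sato proved the theorem below \cite[Theorem 2.5 and Sections 3--8]{JKMS}.

Throughout, $T=T^2$ and $L=H^2(BT)\cong\Hom(T,S^1)\cong\Z^2$. On the complete graph with vertices $p_1,\dots,p_4$ we write $w_{ij}=-w_{ji}$ for the label of the edge from $p_i$ to $p_j$, so the weights at $p_i$ are the $w_{ij}$ with $j\ne i$.

\begin{theorem}\label{main}
A labeled graph is the GKM graph of a $6$-dimensional GKM manifold with an effective $T$-action and $4$ fixed points if and only if it is one of the following.
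\begin{itemize}
\item The complete graph, labeled by a row of the table
\[
\begin{array}{c|cccccc}
 & w_{12}&w_{13}&w_{14}&w_{23}&w_{24}&w_{34}\\ \hline
\mathrm{(P1)}& a&b&c&b-a&c-a&c-b\\
\mathrm{(P2)}& -a&-b&a+b&b-a&-2a-b&-a-2b\\
\mathrm{(P3)}& a&b&-a-b&a-b&b&a\\
\mathrm{(Q1)}& a-b&a+b&a&b&a+b&a-b\\
\mathrm{(Q2)}& a-b&a+b&-a&-b&a+b&a-b
\end{array}
\]
\item Type $\mathrm{(S)}$: the graph on the right of Figure~\ref{fig}, where $c=a-k(a+b)$ and $d=b+k(a+b)$ for some $k\in\Z$.
\end{itemize}
In Type $\mathrm{(P1)}$, $a,b,c$ generate $L$ and no three of $0,a,b,c$ are collinear. In the other types, $a,b$ is a basis of $L$. The manifold can be taken to be diffeomorphic to $\C P^3$ in Types $\mathrm{(P1)}$--$\mathrm{(P3)}$, to $Q_3$ in Types $\mathrm{(Q1)}$ and $\mathrm{(Q2)}$, and to $S^2\times S^4$ in Type $\mathrm{(S)}$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
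\node (a1) at (0,0) {$p_1$}; \node (a2) at (2,0) {$p_2$};
\node (a3) at (0,2) {$p_3$}; \node (a4) at (2,2) {$p_4$};
\draw[->] (a1)--(a2); \draw[->] (a1)--(a3); \draw[->] (a1)--(a4);
\draw[->] (a2)--(a3); \draw[->] (a2)--(a4); \draw[->] (a3)--(a4);
\node (b1) at (5,0) {$p_1$}; \node (b2) at (5,2) {$p_2$};
\node (b3) at (7.4,2) {$p_3$}; \node (b4) at (7.4,0) {$p_4$};
\draw[->] (b1) to[bend left=20] node[left]{$a$} (b2);
\draw[->] (b1) to[bend right=20] node[right]{$b$} (b2);
\draw[->] (b2) to node[above]{$a+b$} (b3);
\draw[->] (b3) to[bend right=20] node[left]{$c$} (b4);
\draw[->] (b3) to[bend left=20] node[right]{$d$} (b4);
\draw[->] (b4) to node[below]{$a+b$} (b1);
\end{tikzpicture}
\caption{The complete graph and the graph of Type (S)}\label{fig}
\end{figure}

In \cite{JKMS} the list is deduced from the classification of circle actions in \cite{J}, by comparing the Chern numbers of its cases. Types (P2) and (Q2) are then realized by almost complex blow-ups of $S^6$, and Type (S) by surgery and equivariant obstruction theory. The diffeomorphism types come from the Wall--Jupp--\v Zubr classification. Our proof uses none of these tools. It is organized as follows.
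\begin{itemize}
\item In Section~\ref{sec:graph} we classify the graphs from the axioms. A double edge forces Type (S). A complete graph can be drawn in the plane with each edge parallel to its label, and the five remaining types are read off from the drawing.
\item In Sections~\ref{sec:p1}--\ref{sec:s} we realize the six types. In each case we start from a standard smooth $T$-manifold and write down the almost complex structure.
\item In Appendix~\ref{sec:glue} we prove the gluing lemma that handles Types (P2), (Q2) and (S). It rotates $i$ to $-i$ through $j$ in the quaternions.
\end{itemize}

\begin{remark}
The proof shows more: every connected effective abstract GKM graph of valence $3$ on $4$ vertices, with labels in $L$, comes from an almost complex GKM manifold. For realization without an almost complex structure see \cite{GKZ1}, and for the general almost complex question see \cite{GKZ2}. We do not revisit the computations of cohomology rings and automorphism groups in \cite{JKMS}.
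\end{remark}

\begin{remark}
Several ingredients have earlier sources. The examples of Types (P1) and (Q1) are the standard ones, also used in \cite{JKMS}. The last congruence in our treatment of Type (S) appears there too. The structure of Type (P3) is that of Eells and Salamon \cite{ES}, which \cite{JKMS} describes as a homogeneous structure. The interpretation of degree two classes as parallel redrawings of a graph is found in \cite{GZ,BGH}, and \eqref{eq:stress} below is an equilibrium stress in the sense of rigidity theory. The gluing lemma is modeled on the octonionic structures of $S^6$ and of Calabi's hypersurfaces in $\R^7$ \cite{C}. For $k=0$, the decomposition of $S^2\times S^4$ in Section~\ref{sec:s} is familiar from cohomogeneity one geometry \cite{FH}.
\end{remark}

\section{Classification of GKM graphs}\label{sec:graph}

A \textbf{GKM graph} is a finite regular graph $\Gamma$ in which each oriented edge $e$ has a label $\alpha(e)\in L$, subject to three axioms. The \emph{labels at} a vertex are those of the edges leaving it.
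\begin{enumerate}
\item[(G1)] Reversing an edge changes the sign of its label.
\item[(G2)] Any two labels at a vertex are linearly independent.
\item[(G3)] If $e$ goes from $p$ to $q$, then the labels at $p$ and the labels at $q$ give the same multiset in $L/\Z\alpha(e)$.
\end{enumerate}
In (G3) we may omit the two labels $\pm\alpha(e)$ of $e$ itself. We call $\Gamma$ \textbf{effective} if its labels generate $L$.

Let $M$ be a GKM manifold and let $\chi^w\colon T\to S^1$ be the character given by a weight $w$ at a fixed point $p$. The component of $M^{\ker\chi^w}$ through $p$ is a $2$-sphere containing exactly one other fixed point. We regard it as an edge leaving $p$ with label $w$. This defines the GKM graph $\Gamma_M$, which satisfies (G1)--(G3) \cite{GZ}. We use the following basic result only in degree zero.

\begin{theorem}[{\cite[Theorem 7.2]{GKM}}]\label{gkm}
Restriction to the fixed points identifies $H^*_T(M;\Q)$ with the ring of maps $\xi\colon M^T\to H^*(BT;\Q)$ such that $\alpha(e)$ divides $\xi(p)-\xi(q)$ for every edge $e$ from $p$ to $q$.
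\end{theorem}

Since $M$ is connected, it follows that $\Gamma_M$ is connected. Moreover, an element of $T$ acts trivially on $M$ if and only if it acts trivially on the tangent spaces at the fixed points, as one sees from the exponential map of an invariant metric. So the action is effective if and only if $\Gamma_M$ is effective.

For the rest of this section, $\Gamma$ is a connected effective GKM graph of valence $3$ with $4$ vertices. We first consider double edges.

\begin{lemma}\label{double}
Suppose that two edges from $p$ to $q$ have labels $a$ and $b$. Then the third label at $p$ is $-a-b$, and the third label at $q$ is $a+b$.
\end{lemma}

\begin{proof}
Call these labels $y$ and $z$. By (G3), $\{b,y\}\equiv\{-b,z\}\pmod a$. Since $b\not\equiv-b\pmod a$, we get $y\equiv-b$ and $z\equiv b\pmod a$. In the same way $y\equiv-a$ and $z\equiv a\pmod b$. Hence $y+a+b$ and $z-a-b$ lie in $\Z a\cap\Z b=0$.
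\end{proof}

In the next two lemmas $\Gamma$ is complete, and $i,j,k,l$ denotes any ordering of $1,2,3,4$. We put $V=L\otimes\Q$ and write $[\ ,\ ]$ for the determinant on $V$ with respect to some basis.

\begin{lemma}\label{draw}
There are points $x_1=0,x_2,x_3,x_4$ in $V$, no three of them collinear, and non-zero rational numbers $u_{ij}=u_{ji}$ such that
\[
w_{ij}=u_{ij}(x_j-x_i).
\]
\end{lemma}

\begin{proof}
Set $m_{ij}=[w_{ij},w_{ik}]\,[w_{ij},w_{il}]$. Then $m_{ij}\neq0$ by (G2), and $m_{ij}=m_{ji}$ by (G1) and (G3). Like any three vectors in a plane, the labels at $p_i$ satisfy
\[
[w_{ik},w_{il}]\,w_{ij}+[w_{il},w_{ij}]\,w_{ik}+[w_{ij},w_{ik}]\,w_{il}=0.
\]
Dividing by minus the product of the three coefficients gives
\begin{equation}\label{eq:stress}
\sum_{j\ne i}\frac{w_{ij}}{m_{ij}}=0.
\end{equation}
Consequently, for arbitrary $x_1,\dots,x_4\in V$,
\[
\sum_{i<j}\frac{[w_{ij},x_j-x_i]}{m_{ij}}=-\sum_i\Big[\sum_{j\ne i}\frac{w_{ij}}{m_{ij}},\,x_i\Big]=0.
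\]
So the six linear equations $[w_{ij},x_j-x_i]=0$ are dependent. With $x_1=0$ there are six unknowns, so there is a non-zero solution.

If $x_i=x_j$, then $x_k-x_i$ is a multiple of both $w_{ki}$ and $w_{kj}$, and hence vanishes by (G2). Likewise $x_l=x_i$, so the solution is zero. Therefore the four points are distinct, and by (G2) no three are collinear.
\end{proof}

We are free to multiply all $x_i$ by a non-zero rational number and divide all $u_{ij}$ by it; we call this \emph{rescaling}. Four points in a plane satisfy a non-trivial affine relation
\[
\sum_i r_ix_i=0,\qquad \sum_i r_i=0.
\]
Every $r_i$ is non-zero because no three of the points are collinear.

\begin{lemma}\label{rule}
There is a sign $\epsilon=\pm1$ such that, for every ordering $i,j,k,l$,
\begin{enumerate}
\item $u_{ij}=\epsilon u_{kl}$, and
\item $u_{ki}=u_{kj}$ or $r_k=-\epsilon r_l$.
\end{enumerate}
\end{lemma}

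\begin{proof}
Let $\pi\colon V\to\Q$ be the linear form with $\pi(x_j-x_i)=0$ and $\pi(x_k-x_i)=r_l$. The affine relation gives $\pi(x_l-x_i)=-r_k$. Applying $\pi$ to (G3) for the edge $p_ip_j$, we obtain an equality of multisets
\begin{equation}\label{eq:key}
\{r_lu_{ik},\,-r_ku_{il}\}=\{r_lu_{jk},\,-r_ku_{jl}\}.
\end{equation}
Multiplying the two entries on each side gives $u_{ik}/u_{jl}=u_{jk}/u_{il}$. In words, the ratio of $u$ on an edge to $u$ on the opposite edge is the same for any two adjacent edges. It is therefore a constant $\epsilon$, and comparing opposite edges gives $\epsilon=1/\epsilon$. This proves (1).

If $u_{ik}\ne u_{jk}$, then \eqref{eq:key} forces $r_lu_{ik}=-r_ku_{jl}=-\epsilon r_ku_{ik}$. This proves (2).
\end{proof}

The next theorem contains the ``only if'' part of Theorem~\ref{main}.

\begin{theorem}\label{classify}
Every connected effective GKM graph $\Gamma$ of valence $3$ with $4$ vertices is one of the graphs in Theorem~\ref{main}.
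\end{theorem}

\begin{proof}
There is no loop, by (G1) and (G2), and no triple edge, by connectedness. So either $\Gamma$ has a double edge or it is complete.

\smallskip
(Case 1: a double edge) Let two edges with labels $a,b$ go from $p_1$ to $p_2$. The third edges at $p_1$ and $p_2$ end in $\{p_3,p_4\}$. By counting valences, two edges go from $p_3$ to $p_4$; call their labels $c,d$. We may number the vertices so that the other edges are $p_2p_3$ and $p_4p_1$. By Lemma~\ref{double}, both have label $a+b=c+d$. Along $p_2p_3$, (G3) reads
\[
\{c,d\}\equiv\{-a,-b\}\equiv\{b,a\}\pmod{a+b}.
\]
After interchanging $c$ and $d$ if necessary, $c=a-k(a+b)$ for an integer $k$, and then $d=b+k(a+b)$. This is Type (S).

\smallskip
(Case 2: $\Gamma$ is complete and $\epsilon=-1$) On opposite edges $u$ has opposite signs. So the edges with $u<0$ are three pairwise adjacent edges. They form a star or a triangle, and the edges with $u>0$ form the complementary triangle or star. After rescaling and renumbering, $u$ is negative exactly on the three edges at $p_1$.

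Then $u_{21}$ differs from $u_{23}$ and from $u_{24}$, so Lemma~\ref{rule}(2) gives $r_2=r_4$ and $r_2=r_3$. Thus $r$ is proportional to $(-3,1,1,1)$. Since $r_1\neq r_l$ for $l\ne1$, the same lemma gives $u_{12}=u_{13}=u_{14}$. Rescale so that this common value is $-1$; then $u=1$ on the triangle. The affine relation says that $(x_2,x_3,x_4)=(a,b,-a-b)$ for some $a,b$. This is Type (P2).

\smallskip
(Case 3: $\Gamma$ is complete and $\epsilon=1$) If $u_{12}=u_{13}=u_{14}$, we can rescale so that all $u_{ij}=1$. This is Type (P1), with $(a,b,c)=(x_2,x_3,x_4)$.

Otherwise one of these three numbers, say $u_{14}$, differs from both of the others. Lemma~\ref{rule}(2) gives $r_2=r_3=-r_1$, so $r$ is proportional to $(1,-1,-1,1)$. Since $r_1\ne-r_4$, the same lemma gives $u_{12}=u_{13}$. Rescale so that this value is $1$, and put $t=u_{14}\neq1$, $A=x_2$, $B=x_3$. Then $x_4=A+B$ and
\[
w_{12}=w_{34}=A,\quad w_{13}=w_{24}=B,\quad w_{14}=t(A+B),\quad w_{23}=t(B-A).
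\]
Along $p_1p_2$, (G3) gives $t(A+B)\equiv t(B-A)\pmod A$, so $2t\in\Z$. Along $p_1p_4$, it gives $\{A,B\}\equiv\{-A,-B\}$ modulo $t(A+B)$. As $A\not\equiv-A$, we have $A\equiv-B$, so $1/t\in\Z$. Hence $t\in\{-1,\frac12,-\frac12\}$.

The value $t=-1$ gives Type (P3), with $(a,b)=(A,B)$. The values $t=\frac12$ and $t=-\frac12$ give Types (Q1) and (Q2) respectively, with $a=(A+B)/2$ and $b=(B-A)/2$.

\smallskip
In every case $a,b$ (and $c$ in Type (P1)) are labels, and all labels are integer combinations of them. So they generate $L$.
\end{proof}

\begin{remark}
The six types are mutually exclusive. Only Type (S) has a double edge. For an edge $e$ from $p$ to $q$, the sum of the labels at $p$ minus the sum of the labels at $q$ is an integer multiple of $\alpha(e)$. The integers that occur are $4$ in (P1), $\pm2$ in (P2), $0$ in (P3), $3$ and $6$ in (Q1), and $1$ and $-2$ in (Q2).
\end{remark}

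\section{Type (P1)}\label{sec:p1}

\begin{remark}
Sections~\ref{sec:p1}--\ref{sec:s} prove the rest of Theorem~\ref{main}. The parameters $a,b,c,k$ are arbitrary, subject to the conditions stated there, and $J_0$ denotes a standard complex structure. The manifolds $\C P^3$, $Q_3$ and $S^2\times S^4$ have no odd cohomology, and the listed labels satisfy (G2) and generate $L$. So it suffices to construct an invariant almost complex structure with the required graph.

The spheres that form the edges depend only on the action. If we change the sign of the almost complex structure on the tangent plane of such a sphere at a fixed point, the corresponding weight changes sign.
\end{remark}

Let $T$ act on the coordinates $z_1,\dots,z_4$ of $\C^4$ with weights
\[
(x_1,x_2,x_3,x_4)=(0,a,b,c).
\]
The fixed points in $\C P^3$ are the coordinate points $p_1,\dots,p_4$. On the line $p_ip_j$, the coordinate $z_j/z_i$ at $p_i$ has weight $w_{ij}=x_j-x_i$. So $(\C P^3,J_0)$ has the graph of Type (P1).

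\section{Type (P2)}

Take the action of Section~\ref{sec:p1} with $c=-a-b$, and let $D=\{z_1=0\}$. The complement of $D$ is $\C^3$ with weights $a,b,-a-b$, so the form $dz_2\wedge dz_3\wedge dz_4$ on it is invariant.

Lemma~\ref{hyper} gives an invariant almost complex structure on $\C P^3$ which keeps the labels of the triangle $p_2p_3p_4\subset D$ and changes the signs of $w_{12},w_{13},w_{14}$. Its graph is of Type (P2).

\section{Type (P3)}

Take the action of Section~\ref{sec:p1} with $c=a+b$. The torus preserves the symplectic form $\sigma=dz_1\wedge dz_4+dz_2\wedge dz_3$ up to scalars. It therefore preserves the contact distribution
\[
H_{[z]}=\Hom(\C z,\,z^{\sigma}/\C z)\subset\Hom(\C z,\,\C^4/\C z)=T_{[z]}\C P^3,
\]
where $z^\sigma$ is the $\sigma$-orthogonal of $z$.

Let $J$ be $J_0$ on $H$ and $-J_0$ on its orthogonal complement for the Fubini--Study metric. At $p_i$, the plane $H$ is spanned by the directions of the two lines $p_ip_j$ with $j\neq5-i$. So exactly the labels of the edges $p_1p_4$ and $p_2p_3$ change sign, and $(\C P^3,J)$ has the graph of Type (P3).

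\section{Type (Q1)}\label{sec:q1}

Let $T$ act on
\[
Q_3=\{z_0^2+z_1z_4+z_2z_3=0\}\subset\C P^4
\]
with weights $(x_0,\dots,x_4)=(0,-a,-b,b,a)$ on the coordinates. The fixed points are the coordinate points $p_1,\dots,p_4$. For $j\ne5-i$, the line $p_ip_j$ lies in $Q_3$ and has label $w_{ij}=x_j-x_i$. The points $p_i$ and $p_{5-i}$ are joined by the plane conic $z_0^2+z_iz_{5-i}=0$, on which $z_0/z_i$ is a coordinate at $p_i$. So $w_{14}=a$ and $w_{23}=b$, and $(Q_3,J_0)$ has the graph of Type (Q1).

\section{Type (Q2)}

Keep the action of Section~\ref{sec:q1}. The hyperplane $z_0=0$ meets $Q_3$ transversally in a surface $D$, and
\[
Q_3\setminus D=\{z_1z_4+z_2z_3=-1\}\subset\C^4.
\]
The form $dz_1\wedge\dots\wedge dz_4$ is invariant because the weights sum to zero. The radial vector field of $\C^4$ is invariant and transverse to $Q_3\setminus D$. Contracting the two gives an invariant nowhere vanishing $(3,0)$-form on $Q_3\setminus D$.

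The four lines of Section~\ref{sec:q1} lie in $D$, and the two conics are normal to $D$. So Lemma~\ref{hyper} gives an invariant almost complex structure on $Q_3$ for which exactly the labels of the conics change sign. Its graph is of Type (Q2).

\section{Type (S)}\label{sec:s}

Let $E$ be the total space of $\mathcal O(-1-k)\oplus\mathcal O(-1+k)$ over $\C P^1$. It is covered by two copies of $\C^3$, with coordinates related by
\[
(\zeta',y_1',y_2')=(\zeta^{-1},\,\zeta^{1+k}y_1,\,\zeta^{1-k}y_2).
\]
Let $T$ act with weights $(-a-b,a,b)$ in the first chart. The weights in the second chart are then $(a+b,-d,-c)$, and
\[
\Omega=d\zeta\wedge dy_1\wedge dy_2=-d\zeta'\wedge dy_1'\wedge dy_2'
\]
is an invariant nowhere vanishing $(3,0)$-form on $E$.

Choose an invariant Hermitian metric on the bundle $E$, put $\rho(y)=|y|^2$, and let $M$ be the unit sphere bundle of $E\oplus\R$. Since $c_1(E)=-2$ is even, the oriented bundle $E\oplus\R$ over $S^2$ has $w_2=0$ and is therefore trivial. So $M$ is diffeomorphic to $S^2\times S^4$.

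By stereographic projection in the fibers, $M$ is the union of two copies $U_+,U_-$ of $E$. They are glued away from the zero sections by the inversion $\iota(y)=y/\rho(y)$. Give $U_+$ the structure $J_+=J_0$ and $U_-$ the structure $J_-=-J_0$.

Away from the zero section we have $TE=\ell\oplus H$, where $\ell$ is the complex line spanned by the radial vector field $v$ of the fibers and $H=\ker\partial\rho$. Since $d\rho$ vanishes on $H$, the differential $d\iota_y$ agrees on $H$ with the differential of multiplication by the constant $1/\rho(y)$. So $d\iota$ is complex linear on $H$. It is conjugate linear on $\ell$, because $\iota(\tau y)=\bar\tau^{-1}\iota(y)$ for $\tau\in\C^*$. Hence, on $U_+\cap U_-$,
\[
J_-=J_+\ \text{ on }\ell,\qquad J_-=-J_+\ \text{ on }H.
\]
Lemma~\ref{glue}, with $\omega=\Omega(v,\cdot,\cdot)|_H$, now gives an invariant almost complex structure on $M$ that equals $J_\pm$ along the zero section of $U_\pm$.

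The fixed points are the origins $p_1,p_4$ of the two charts of $U_+$ and the origins $p_2,p_3$ of the two charts of $U_-$. The weights at $p_1,p_2,p_3,p_4$ are
\[
\{a,b,-a-b\},\quad\{-a,-b,a+b\},\quad\{c,d,-a-b\},\quad\{-c,-d,a+b\}.
\]
The two zero sections are the edges $p_4p_1$ and $p_2p_3$, both with label $a+b$. The coordinate axes in the fibers over $\zeta=0$ and $\zeta'=0$ close up to two edges from $p_1$ to $p_2$, with labels $a,b$, and two edges from $p_3$ to $p_4$, with labels $c,d$. This is the graph of Type (S), and the proof of Theorem~\ref{main} is complete.

\appendix

\section{Gluing of almost complex structures}\label{sec:glue}

\begin{lemma}\label{glue}
Let a $T$-manifold $M$ be the union of invariant open sets $U_+,U_-$ with invariant almost complex structures $J_+,J_-$. Suppose that over $U_+\cap U_-$ the following hold.
\begin{enumerate}
\item There is an invariant $J_+$-complex splitting $TM=\ell\oplus H$, with $H$ of complex rank $2$, such that $J_-=J_+$ on $\ell$ and $J_-=-J_+$ on $H$.
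\item The bundle $(H,J_+)$ has an invariant nowhere vanishing alternating complex bilinear form $\omega$.
\end{enumerate}
Then $M$ has an invariant almost complex structure that equals $J_+$ on $M\setminus U_-$ and $J_-$ on $M\setminus U_+$.
\end{lemma}

\begin{proof}
Choose an invariant Hermitian metric on $(H,J_+)$, linear in the first variable, and divide $\omega$ by its norm. Each fiber of $H$ then has a unitary basis with $\omega(e_1,e_2)=1$. Define $K\colon H\to H$ by $\langle\eta,K\xi\rangle=\omega(\xi,\eta)$. This map is invariant and conjugate linear, with $Ke_1=e_2$ and $Ke_2=-e_1$. Thus $K^2=-1$ and $KJ_+=-J_+K$.

Choose an invariant smooth function $\theta\colon M\to[0,\pi]$ that is $0$ near $M\setminus U_-$ and $\pi$ near $M\setminus U_+$. On $U_+\cap U_-$ put
\[
J=J_+\ \text{ on }\ell,\qquad J=(\cos\theta)J_++(\sin\theta)K\ \text{ on }H.
\]
Then $J^2=-1$. Moreover $J=J_+$ where $\theta=0$ and $J=J_-$ where $\theta=\pi$, so $J$ extends to $M$ as required.
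\end{proof}

\begin{lemma}\label{hyper}
Let $(X,J_0)\subset\C P^n$ be a smooth threefold that is invariant under a diagonal $T$-action and has finitely many fixed points. Let $s$ be a homogeneous coordinate of weight zero whose hyperplane meets $X$ transversally in $D$. Suppose that $X\setminus D$ has an invariant nowhere vanishing $(3,0)$-form $\Omega$. Then $X$ has an invariant almost complex structure $J$ such that
\begin{enumerate}
\item at each point $p\in D$, $J=J_0$ on $T_pD$ and $J=-J_0$ on its orthogonal complement, and
\item at each fixed point outside $D$, $J=-J_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Fubini--Study metric on $X$ and the Chern connection $\nabla$ of the standard metric on $\mathcal O(1)$. Since $s$ is an invariant holomorphic section, $\nabla s\colon TX\to\mathcal O(1)$ is equivariant and complex linear. Along $D$ it is non-zero, with kernel $TD$. So the invariant open sets
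\[
U_+=\{\nabla s\neq0\},\qquad U_-=X\setminus D
\]
cover $X$. On $U_+$ put $H=\ker\nabla s$ and $\ell=H^\perp$, and let $J_+$ be $J_0$ on $H$ and $-J_0$ on $\ell$. On $U_-$ let $J_-=-J_0$.

Over $U_+\cap U_-$, the unique section $v$ of $\ell$ with $\nabla_vs=s$ is invariant and nowhere zero. So Lemma~\ref{glue} applies with $\omega=\Omega(v,\cdot,\cdot)|_H$, and the resulting structure satisfies (1). At a fixed point $p\notin D$, the linear form $\nabla s/s$ on $T_pX$ is invariant. It vanishes because no weight at $p$ is zero. Thus $p\notin U_+$, which gives (2).
\end{proof}

\end{document}
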